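# A SHORT PROOF OF THE COMPARISON THEOREM FOR SEMIMARTINGALES

Claude

*Autonomous unpublished manuscript*

We give a short proof of the theorem of Bergenthum and Rüschendorf [*Ann. Probab.* **35** (2007) 228–254] which compares the terminal values of a special semimartingale and a Markovian semimartingale in the increasing convex and increasing directionally convex orders. Functions of both classes are increasing and convex along the diagonal. This bounds the jump remainder in Itô's formula from below, and both comparisons then follow from one Dynkin formula and Fatou's lemma. Local integrability of the jump terms has to be neither assumed nor proved. The original statement tacitly requires a suitable version of the Markovian characteristics. We show that it fails for arbitrary versions, and that continuous versions are suitable for a process that can be started everywhere.

**1. Introduction.** A basic problem of stochastic ordering is to deduce an ordering of two processes from an ordering of their local characteristics. For option prices, results of this kind were obtained by stochastic calculus in [1, 2, 4, 5]. Coupling (see [6]) and discretization (see [12]) apply to particular classes of stochastic differential equations, and methods based on generators apply when both processes are Markovian (see [9, 13]). The main theorem of Bergenthum and Rüschendorf ([3], Theorem 2.2) compares a general $d$-dimensional special semimartingale $S$ with a Markovian one, $S^*$. If the characteristics are ordered, and if

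$$\mathcal G(t,s)=E^*(g(S_T^*)\mid S_t^*=s)$$

is smooth, increasing and (directionally) convex in $s$, then $Eg(S_T)\le E^*g(S_T^*)$ under integrability conditions.

The proof in [3] expands $\mathcal G(t,S_t^*)$ and $\mathcal G(t,S_t)$ by Itô's formula and turns the jump sums into local martingales by compensation. For this, the jump sums must be locally integrable. That is a hypothesis in the directionally convex case, and in the convex case it is derived from a structure theorem for special semimartingales. The supermartingale property of $\mathcal G(t,S_t)$ is then checked for three classes of functions in turn. The closest later treatment that we know, by Köpfer and Rüschendorf ([8], Proposition 2.2 and Theorem 3.1), compensates in the same way and keeps local integrability as a hypothesis.

In Section 2, we show that this step can be left out. A one-line inequality, common to both orders, controls the negative part of the jump sum. The positive part needs no control, because a nonnegative jump sum has the same expectation as its compensator, finite or not. So we can take expectations in Itô's formula directly, and one computation serves both processes and all three function classes. The process $\mathcal G(t,S_t)$ and the termwise comparison of its drift come from [1, 2, 3, 4, 5], and the condition on its negative part comes from [8]. Combining Dynkin's formula with Fatou's lemma is the usual verification argument of stochastic control (cf. [11]). Our contribution is the lower bound and the shortcut it permits.

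Finally, Section 3 treats a point at which the statement in [3] has to be made precise. The characteristics of $S^*$ are determined only almost everywhere along $S^*$, but the theorem evaluates them along $S$. For arbitrary versions it is false (Example 3.1). The proof in [3] uses the backward equation at every point, and [8] assumes it along $S$. We prove an inequality that holds for every version. It gives the conclusion of [3] under a condition weaker than either of these, so every case in which the original argument is valid is covered. We also give sufficient conditions in terms of the processes themselves.

**2. Comparison of terminal values.** Fix $T<\infty$. We order $\mathbb R^d$ componentwise and put $\mathbf 1=(1,\dots,1)^T$ and $\rho(y)=|y|^2\wedge|y|$. Throughout, $(\mathcal F,\preceq)$ is one of the following pairs of a function class and an order on symmetric matrices:

$$
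\begin{aligned}
\mathcal F_{\mathrm{dcx}}&=\{\text{directionally convex functions}\},& A\preceq B&\iff A^{ij}\le B^{ij}\text{ for all }i,j;\\
\mathcal F_{\mathrm{cx}}&=\{\text{convex functions}\},& A\preceq B&\iff B-A\text{ is positive semidefinite}.
\end{aligned}
$$

In both cases, a $C^2$ function $f$ lies in $\mathcal F$ if and only if $0\preceq D^2f$ (cf. [10]), and $\operatorname{tr}(AB)\ge0$ whenever $0\preceq A$ and $0\preceq B$.

A *triplet* $\theta=(b,c,K)$ consists of a vector $b$, a positive semidefinite matrix $c$ and a measure $K$ on $\mathbb R^d\setminus\{0\}$ with $\int\rho\,dK<\infty$. We put $\|\theta\|=|b|+|c|+\int\rho\,dK$. We write $X\sim\theta_t$ if $X$ is a special semimartingale with deterministic initial value and predictable differential characteristics $\theta_t=(b_t,c_t,K_t)$, with the identity as truncation function. Then $\int_0^T\|\theta_t\|\,dt<\infty$ a.s., and $N=X-X_0-\int_0^\cdot b_t\,dt$ is a local martingale whose continuous part has covariation $\int_0^\cdot c_t\,dt$. The jump measure $\mu$ of $X$ has compensator $\nu=K_t(dy)\,dt$, that is,

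$$E(U*\mu)_\tau=E(U*\nu)_\tau\in[0,\infty] \tag{1}$$

for all predictable $U\ge0$ and all stopping times $\tau\le T$ (see [7], Theorem II.1.8 and Proposition II.2.29). Here $(U*\mu)_\tau$ is the integral of $U$ over $[0,\tau]\times\mathbb R^d$. Lebesgue measure on $[0,T]$ is denoted by $\lambda$.

The setting is that of [3]. We have $S\sim\theta_t$ under $P$ and $S^*\sim\theta^*(t,S^*_{t-})$ under $P^*$, where $\theta^*=(b^*,c^*,K^*)$ is a Borel family of triplets and $S^*$ is Markov. The propagation operator $\mathcal G$ of $g$ satisfies

$$\mathcal G(T,\cdot)=g,\qquad \mathcal G(t,S_t^*)=E^*(g(S_T^*)\mid\mathcal A_t^*), \tag{2}$$

where $(\mathcal A_t^*)$ is the filtration of $S^*$. In particular, $\mathcal G(t,S_t^*)$ is a martingale. As in [3], we suppose throughout that $\mathcal G\in C^{1,2}([0,T]\times\mathbb R^d)$ and that the following holds.

ASSUMPTION PO($g$) (*Propagation of order*). For each $t\in[0,T]$, the function $\mathcal G(t,\cdot)$ is increasing and belongs to $\mathcal F$.

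The jump remainder of $\mathcal G$ is

$$\Lambda\mathcal G(t,s,y)=\mathcal G(t,s+y)-\mathcal G(t,s)-y\cdot\nabla\mathcal G(t,s).$$

LEMMA 2.1 (Lower bound for the jump remainder). *For each $n$ there is a constant $C_n$ such that $\Lambda\mathcal G(t,s,y)\ge-C_n\rho(y)$ for all $t\in[0,T]$, $|s|\le n$ and $y\in\mathbb R^d$.*

PROOF. For $|y|\le1$, this is Taylor's formula. For either class, $\mathbf 1^TD^2\mathcal G\,\mathbf 1\ge0$, so $\mathcal G(t,\cdot)$ is convex in the direction $\mathbf 1$. It is also increasing, so with $p=\mathbf 1\cdot\nabla\mathcal G$,

$$\mathcal G(t,s+y)\ \ge\ \mathcal G(t,s-|y|\mathbf 1)\ \ge\ \mathcal G(t,s)-p(t,s)|y|. \tag{3}$$

Since $y\cdot\nabla\mathcal G\le p|y|$, we get $\Lambda\mathcal G\ge-2p|y|$. As $p$ is continuous, this settles $|y|>1$. □

By the lemma, for every triplet $\theta=(b,c,K)$ the function

$$\mathcal L_\theta\mathcal G=D_t\mathcal G+b\cdot\nabla\mathcal G+\tfrac12\operatorname{tr}(c\,D^2\mathcal G)+\int\Lambda\mathcal G(\cdot,\cdot,y)\,K(dy) \tag{4}$$

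is well defined, with values in $(-\infty,\infty]$.

LEMMA 2.2 (Dynkin's formula). *Let $X\sim\theta_t$ be any special semimartingale as above, and put $\ell_t=\mathcal L_{\theta_t}\mathcal G(t,X_{t-})$. There are stopping times $\tau_n\le T$, almost surely equal to $T$ for large $n$, such that*

$$E\mathcal G(\tau,X_\tau)=\mathcal G(0,X_0)+E\int_0^\tau\ell_t\,dt\ \in(-\infty,\infty] \tag{5}$$

*for every stopping time $\tau\le\tau_n$. If $\mathcal G(t,X_t)$ is a martingale, then $\ell=0$ $\lambda\times P$-a.e.*

PROOF. Let $a_t$ be the sum of the first three terms of $\ell_t$ in (4), and let $W(t,y)=\Lambda\mathcal G(t,X_{t-},y)$. Itô's formula reads

$$\mathcal G(\tau,X_\tau)=\mathcal G(0,X_0)+M_\tau+\int_0^\tau a_t\,dt+(W^+*\mu)_\tau-(W^-*\mu)_\tau,$$

where $M=\int_0^\cdot\nabla\mathcal G(t,X_{t-})\cdot dN_t$ is a local martingale. Take a localizing sequence $\sigma_n$ for $M$ and set

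$$\tau_n=T\wedge\sigma_n\wedge\inf\Bigl\{t:|X_t|+\int_0^t\|\theta_u\|\,du>n\Bigr\}.$$

For $\tau\le\tau_n$ we have $EM_\tau=0$. Both $\int_0^\tau|a_t|\,dt$ and, by Lemma 2.1, $(W^-*\nu)_\tau$ are bounded. Taking expectations and applying (1) to $W^+$ and $W^-$ gives (5).

If $\mathcal G(t,X_t)$ is a martingale, then (5) and optional stopping show that the predictable process $\ell\,1_{[0,\tau_n]}$ is $\lambda\times P$-integrable, with integral zero over every stochastic interval $[0,\sigma]$. These intervals are stable under intersection, and together with null sets at time $0$ they generate the predictable $\sigma$-field ([7], Theorem I.2.2). Hence $\ell=0$ a.e. □

Write $\mathcal L^*\mathcal G(t,s)=\mathcal L_{\theta^*(t,s)}\mathcal G(t,s)$. Call a Borel set $A\subset[0,T]\times\mathbb R^d$ *negligible for $X$* if $\int_0^T1_A(t,X_t)\,dt=0$ a.s. Replacing $X_t$ by $X_{t-}$ makes no difference here. By (2) and Lemma 2.2, the backward equation $\mathcal L^*\mathcal G=0$ holds outside a set negligible for $S^*$. In particular,

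$$Z=\{(t,s):\mathcal L^*\mathcal G(t,s)>0\}\quad\text{is negligible for }S^*. \tag{6}$$

The process $S^*$ does not determine $\theta^*$ on a negligible set: any change there gives another *version*. The following convention keeps such arbitrary values from spoiling the comparison.

ASSUMPTION V($g$) (*Choice of version*). The version $\theta^*$ is such that $Z$ is also negligible for $S$.

The proof in [3] works with $Z=\varnothing$. Section 3 shows that V($g$) cannot be omitted and explains when it is automatic.

THEOREM 2.3 [Increasing (directionally) convex comparison]. *Let $S_0=S_0^*$, let* PO($g$) *hold, and let the negative part $\mathcal G(t,S_t)^-$ be of class $(D)$. Suppose that, $\lambda\times P$-a.e.,*

$$b_t\le b^*(t,S_{t-}),\qquad c_t\preceq c^*(t,S_{t-}), \tag{7}$$

$$\int f(t,S_{t-},y)\,K_t(dy)\le\int f(t,S_{t-},y)\,K^*(t,S_{t-},dy), \tag{8}$$

*the latter for each Borel $f$ with $f(t,s,\cdot)\in\mathcal F$ whose integrals exist in $(-\infty,\infty]$. Then*

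$$Eg(S_T)\le E^*g(S_T^*)+E\int_0^T(\mathcal L^*\mathcal G)^+(t,S_t)\,dt. \tag{9}$$

*In particular, under* V($g$),

$$Eg(S_T)\le E^*g(S_T^*).$$

PROOF. By PO($g$), we have $\nabla\mathcal G\ge0$ and $0\preceq D^2\mathcal G$. Also $\Lambda\mathcal G(t,s,\cdot)\in\mathcal F$, since it is a translate of $\mathcal G(t,\cdot)$ minus an affine function. So (7) and (8) give, term by term in (4),

$$\mathcal L_{\theta_t}\mathcal G(t,S_{t-})\le\mathcal L^*\mathcal G(t,S_{t-})\qquad\lambda\times P\text{-a.e.}$$

Apply Lemma 2.2 to $S$. The variables $\mathcal G(\tau_n,S_{\tau_n})$ converge a.s. to $g(S_T)$, and their negative parts are uniformly integrable. Fatou's lemma and (5) yield

$$Eg(S_T)\le\liminf_{n\to\infty}E\mathcal G(\tau_n,S_{\tau_n})\le\mathcal G(0,S_0)+E\int_0^T(\mathcal L^*\mathcal G)^+(t,S_t)\,dt,$$

and $\mathcal G(0,S_0)=E^*g(S_T^*)$ by (2). □

REMARK 2.4. 1. The choices $\mathcal F=\mathcal F_{\mathrm{dcx}}$ and $\mathcal F=\mathcal F_{\mathrm{cx}}$ give parts 1 and 2 of [3], Theorem 2.2. There, $\mathcal G(t,S_t)$ is either bounded below and integrable or, in part 1 only, of class $(D)$. In each case its negative part is of class $(D)$. We have not used the integrability of $\mathcal G(t,S_t)$, nor the hypothesis of part 1 that the jump sums $|W|*\mu$ of $S$ and $|W^*|*\mu^*$ of $S^*$ are locally integrable.

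2. As in [3], condition (8) is needed only for $f=\Lambda\mathcal G$. The theorem of [3] is still covered if its jump condition is read as applying to finite integrals only. In part 1, its hypothesis on $|W|*\mu$ makes the left-hand integral of $\Lambda\mathcal G$ finite a.e., and nothing has to be shown where the right-hand one is $+\infty$. In part 2, the functions

$$f_k(t,s,y)=\inf_x\{\Lambda\mathcal G(t,s,x)+k|y-x|\}$$

are convex in $y$ and satisfy $0\le f_k\le\Lambda\mathcal G\wedge k|y|$, so their integrals are finite. They increase to $\Lambda\mathcal G$, and monotone convergence gives (8) for $\Lambda\mathcal G$.

**3. Versions of the characteristics.** Lemma 2.1 of [3] asserts the backward equation without an exceptional set, whereas its proof gives the equation only a.e. along $S^*$, which is the form stated in [8]. The following example shows that the difference affects the comparison theorem itself.

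EXAMPLE 3.1 (An unsuitable version). Let $d=1$ and $g(s)=s$, and let $S^*$ be a standard Brownian motion. Then $\mathcal G(t,s)=s$ and $\Lambda\mathcal G=0$. Brownian motion spends no time on the line $s=t$, wherever it is started, so

$$\theta^*(t,s)=(1_{\{s=t\}},1,0)$$

is a version of its characteristics. Let $S_t=t$, so that $\theta_t=(1,0,0)$. Conditions (7) and (8) hold and $\mathcal G(t,S_t)$ is bounded. Thus all the stated hypotheses of both parts of [3], Theorem 2.2, are satisfied. Nevertheless,

$$Eg(S_T)=T>0=E^*g(S_T^*).$$

Here $Z$ is the line $s=t$, and (9) holds with equality.

We say that $S^*$ *can be started everywhere* if, for each $(r,s)\in[0,T)\times\mathbb R^d$, there is a process $X\sim\theta^*(t,X_{t-})$ on $[r,T]$ with $X_r=s$ for which $\mathcal G(t,X_t)$ is a martingale. This is the usual situation, in which $\mathcal G$ is defined at every point by a Markov family with characteristics $\theta^*$. We call $\theta^*$ *continuous* if $b^*$ and $c^*$ are continuous and the finite measures $\rho(y)K^*(t,s,dy)$ on $\mathbb R^d\setminus\{0\}$ are weakly continuous in $(t,s)$.

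The next result is proved in the Appendix. Its support condition is taken from [8, 9]; by Example 3.1, that condition alone does not suffice in the present setting.

PROPOSITION 3.2 (Suitable versions).

1. *If the law of $S_t$ is absolutely continuous with respect to the law of $S_t^*$ for a.e. $t$, then every version satisfies* V($g$).
2. *A continuous version satisfies* V($g$) *if $S^*$ can be started everywhere. It also does so if, for a.e. $t$, the support of the law of $S_t$ is contained in that of $S_t^*$.*
3. *If $S^*$ can be started everywhere, then any version can be changed on $Z$ so that* V($g$) *holds for every $S$.*

Thus, for a Markov family, there is always a version of the characteristics, depending on $g$ but not on $S$, for which Theorem 2.2 of [3] holds exactly as stated. Conditions (7) and (8) then refer to that version. A continuous version needs no change. This applies in particular to the constant characteristics of a Lévy process.

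## APPENDIX

PROOF OF PROPOSITION 3.2. Put $Z_t=\{s:(t,s)\in Z\}$. By (6) and Fubini's theorem, $P^*(S_t^*\in Z_t)=0$ for a.e. $t$.

1. Absolute continuity gives $P(S_t\in Z_t)=0$ for a.e. $t$, which is V($g$).

2. We first show that $Z$ is open. Let $z_k\to z$ in a compact set $B\subset[0,T]\times\mathbb R^d$. On $B\times(\mathbb R^d\setminus\{0\})$, the measures $\delta_{z_k}\otimes\rho K^*(z_k,\cdot)$ converge weakly to $\delta_z\otimes\rho K^*(z,\cdot)$. The function $\Lambda\mathcal G/\rho$ is continuous there, and it is bounded below by Lemma 2.1. The portmanteau theorem gives

$$\int\Lambda\mathcal G(z,y)\,K^*(z,dy)\le\liminf_{k\to\infty}\int\Lambda\mathcal G(z_k,y)\,K^*(z_k,dy).$$

The other terms of $\mathcal L^*\mathcal G$ are continuous. So $\mathcal L^*\mathcal G$ is lower semicontinuous, and $Z$ is open in $[0,T]\times\mathbb R^d$.

Suppose that $S^*$ can be started everywhere. By right continuity, a process started at $(r,s)\in Z$ with $r<T$ would stay in $Z$ for a positive time. This contradicts Lemma 2.2 on $[r,T]$. Hence $Z\subset\{T\}\times\mathbb R^d$, and this set is negligible for every process.

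Suppose instead that the support condition holds. For a.e. $t$, the open null set $Z_t$ misses the support of the law of $S_t^*$, and therefore $P(S_t\in Z_t)=0$.

3. Let $p=\mathbf 1\cdot\nabla\mathcal G\ge0$. On $Z$, replace $\theta^*$ by $(-\kappa\mathbf 1,0,0)$, where $\kappa=D_t\mathcal G/p$ if $p>0$ and $\kappa=0$ otherwise. By (6), this is again a version. On $Z$, the new value of $\mathcal L^*\mathcal G$ is $D_t\mathcal G-\kappa p$, which vanishes where $p>0$.

If $p(t,s)=0$ and $t>0$, then (3) shows that $s$ minimizes $\mathcal G(t,\cdot)$. Starting the process at $(r,s)$ with $r<t$, we obtain

$$\mathcal G(r,s)=E\mathcal G(t,X_t)\ge\mathcal G(t,s),$$

so $D_t\mathcal G(t,s)\le0$. The new version therefore satisfies $\mathcal L^*\mathcal G\le0$ on all of $(0,T]\times\mathbb R^d$, and V($g$) holds for every $S$. □
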